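\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{tcolorbox}
\newtcolorbox{algbox}{colback=gray!15!white,colframe=gray!15!white}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tsp}{\mathrm{tsp}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Better-than-3/2 Approximation Algorithm for the Graphic Minimum Latency Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximating Graphic Minimum Latency}
\institute{}
\maketitle

\begin{abstract}
The graphic minimum latency problem asks for a walk in an unweighted graph that starts at a given root and minimizes the average time at which the vertices are first reached. Koutsoupias, Papadimitriou and Yannakakis gave a $1.662$-approximation in 1996. To our knowledge this ratio has not been improved, despite substantial progress on the graphic traveling salesman problem.

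We give a deterministic polynomial-time $1.483$-approximation. The algorithm contracts a few edges so that the graph becomes a core of bounded pathwidth with subgraphs attached at single vertices. It covers these subgraphs by approximate salesman tours, and then schedules pieces of the tours optimally along the core.
\end{abstract}

\section{Introduction}

In many routing problems the waiting time of the clients matters more than the distance traveled by the server. The basic model is the \emph{minimum latency problem} (MLP), also called the traveling repairman problem. A server starts at a root of a metric space and must visit all points so as to minimize the sum of the arrival times. Blum et al.~\cite{Blum} gave the first constant-factor approximation. A sequence of improvements, including~\cite{GK}, led to the ratio $3.59$ of Chaudhuri et al.~\cite{CGRT}. The problem is NP-hard already on weighted trees~\cite{Sitters02}, and it has approximation schemes on trees and in the Euclidean plane~\cite{AK,Sitters}.

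An important special case is the \emph{graphic} MLP. The input is a connected unweighted graph $G=(V,E)$ on $n$ vertices and a root $r$. A solution is a walk that starts at $r$ and visits every vertex. Its \emph{latency} is the sum, over all $v\in V$, of the number of steps taken until $v$ is first reached. Equivalently, we search a known graph for an item hidden at a uniformly random vertex. The optimum satisfies
\begin{equation}\label{eq:trivial}
  n(n-1)/2\;\le\;\OPT\;\le\; n(n-1),
\end{equation}
because every walk needs $j$ steps to reach $j$ new vertices, and depth-first search needs at most $2j$. The lower bound is attained exactly when a Hamiltonian path starts at $r$, so the problem is NP-hard. Koutsoupias, Papadimitriou and Yannakakis~\cite{KPY} improved the ratio $2$ given by~\eqref{eq:trivial} to $1.662$. We are not aware of any later improvement.

The traveling salesman problem (TSP) in the same metrics has seen much more progress. Oveis Gharan, Saberi and Singh~\cite{OSS} went below $3/2$, M\"omke and Svensson~\cite{MS} obtained $1.461$, Mucha~\cite{Mucha} obtained $13/9$, and Seb\H{o} and Vygen~\cite{SV} obtained $7/5$. The last ratio extends to the path version up to an arbitrarily small loss~\cite{TVZ}. See~\cite{GST,DLPV} for recent work on graphic routing problems. These results bound only the total length of a walk, whereas latency also depends on where in the walk the wasted steps occur.

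\subsection{Our results}

We show that the graphic MLP can also be approximated within a factor below $3/2$. The algorithm is stated below, and its terms are defined formally in Section~\ref{sec:prelim}.

\begin{algbox}
\textbf{The contraction algorithm:}
\begin{enumerate}
\item Contract a small forest of $G$ to obtain a \emph{core} of bounded pathwidth together with \emph{pockets}, each attached to a single core vertex.
\item Compute a Seb\H{o}--Vygen tour of every pocket, and cut it into short closed walks called \emph{jobs}.
\item Compute a cheapest \emph{schedule}: a constant number of consecutive walks in the core, together with an assignment of the jobs to these walks.
\item Undo the contraction and return the resulting walk in $G$.
\end{enumerate}
\end{algbox}

Step 1 is based on breadth-first search. Step 3 can be solved exactly by dynamic programming, because the core has bounded pathwidth. Our main result is the following.

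\begin{theorem}\label{thm:main}
The contraction algorithm is a deterministic polynomial-time $1.483$-approximation algorithm for the graphic minimum latency problem.
\end{theorem}

The degree of the polynomial is a large constant, which we have not tried to reduce. Step 1 relies on a decomposition that holds for all connected graphs. We write $G/Q$ for the graph obtained by contracting the edges of $Q$ and then removing loops and parallel copies.

\begin{theorem}\label{thm:decomp}
Fix $\eta\in(0,1)$. Given $G$ and $r$, one can compute in polynomial time a forest $Q\subseteq E$ with $|Q|\le 7\eta n$, and a partition of the vertices of $H=G/Q$ into a core $K$ and a family of pockets. The core contains the image of $r$, every pocket $B$ has a hub $h_B\in K$, and the following hold.
\begin{enumerate}
\item[(a)] Every edge of $H$ with an end in $B$ belongs to $H_B=H[B\cup\{h_B\}]$.
\item[(b)] Every vertex of $B$ is at distance at most $\eta n$ from $h_B$ in $H_B$.
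\item[(c)] $H[K]$ has a path decomposition, which is also computed, with bags of size at most $2\lceil e^{1/\eta}\rceil$.
\end{enumerate}
\end{theorem}

\subsection{Our techniques}

Suppose that a Hamiltonian path starts at $r$. A walk of length $1.4n$ that wastes $0.4n$ steps at its beginning has latency about $1.8\cdot\OPT$. A closed walk can be traversed in the better of its two directions, but closing a walk may cost $\Omega(n)$ further steps. Theorem~\ref{thm:decomp} removes this obstacle. By~\eqref{eq:trivial}, we can afford to delay every vertex by $\epsilon n$, so contracting a small forest is almost free. After the contraction, long-distance travel is needed only in the core, where we can optimize exactly. Inside a pocket it is cheap to return to the hub, so the pieces of a tour can be served in any order.

The remaining difficulty is that an optimal walk may enter a pocket several times. It may collect the cheap vertices early and the expensive ones late, and our tour of the pocket does not distinguish between them. We assign each job to the time at which the optimal walk reaches a \emph{random} vertex of its pocket. In expectation, this preserves the number of vertices waiting at every stage, and spreads the length of the tour evenly over the vertices of the pocket.

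Two facts limit the loss from this spreading. First, the Seb\H{o}--Vygen tour pays $7/5$ per vertex but only $3/5$ for each step wasted by the optimal walk. Second, we never need to count more than one wasted step per vertex, since a missing vertex can be picked up in two steps. A lot of waste therefore cannot be concentrated at the very end of the optimal walk, where it would be free. An elementary inequality (Lemma~\ref{lem:ineq}) turns these two facts into the ratio $1.483$.

Several ingredients come from earlier work. The use of approximate salesman tours for the graphic MLP goes back to~\cite{KPY}. Describing a solution by the lengths and vertex counts of a few segments is the approach of Arora and Karakostas~\cite{AK} and Sitters~\cite{Sitters}. Breadth-first layers, and the contraction of a cheap edge set to reach bounded width, are standard tools for planar and bounded-genus graphs~\cite{Baker,Klein,DHM}. In general graphs contraction alone cannot give bounded width, and the pockets hold what is left over.

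\section{The Analysis of the Contraction Algorithm}

This section proves Theorem~\ref{thm:main}. Section~\ref{sec:prelim} specifies the four steps and proves Theorem~\ref{thm:decomp}. Section~\ref{sec:analysis} shows that a cheap schedule exists.

\subsection{Preliminaries}\label{sec:prelim}

We write $|P|$ for the number of steps of a walk $P$, and $x^+=\max\{x,0\}$. A \emph{tour} of a connected graph $F$ is a closed walk visiting all its vertices, and $\tsp(F)$ is the minimum length of a tour. Doubling a spanning tree gives $\tsp(F)\le 2(|V(F)|-1)$.

Let $\epsilon\le 1/10$ be a positive constant, chosen at the end of the proof, such that $1/\epsilon$ is an integer. Set
\[
  \alpha=1.4825,\qquad m=3/\epsilon^2,\qquad \eta=\epsilon^3,\qquad s=\lceil\epsilon n\rceil .
\]
Instances with $n<1/\epsilon$ are solved by enumeration, so we may assume $s\le 2\epsilon n$. Constants hidden in $O(\epsilon)$ are absolute.

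\subsubsection{Step 1: the decomposition.}

\begin{proof}[of Theorem~\ref{thm:decomp}]
Fix a breadth-first search tree rooted at $r$, with layers $L_0=\{r\},L_1,\dots$. Let $\theta(M)$ be the number of layers with more than $M$ vertices. Then $\sum_{M\ge1}\theta(M)\le n$. For $M_0=\lceil e^{1/\eta}\rceil$ we have $\sum_{M=1}^{M_0}1/M\ge 1/\eta$. Hence some $M\in\{1,\dots,M_0\}$ satisfies
\begin{equation}\label{eq:threshold}
  M\cdot\theta(M)\le\eta n .
\end{equation}
Fix such an $M$. Call a layer and its vertices \emph{thin} if the layer has at most $M$ vertices, and \emph{thick} otherwise. The layer $L_0$ is thin.

A \emph{slab} is the union $Z=L_a\cup\dots\cup L_{a+t-1}$ of a maximal run of $t\ge 1$ thick layers. Let $\partial Z=L_{a-1}\cup L_{a+t}$, where $L_{a+t}$ may be empty, and let $G_Z=G[Z\cup\partial Z]$. For a vertex $v$ of $G_Z$, let $\rho(v)$ be its ancestor in $L_{a-1}$, possibly $v$ itself. The tree path $A_v$ from $v$ to $\rho(v)$ lies in $G_Z$ and has at most $t+1$ edges.

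Form an auxiliary graph on $L_{a-1}$ with an edge $\rho(u)\rho(v)$ for every edge $uv$ of $G_Z$, and take a maximal forest in it. This forest has fewer than $M$ edges. Let $E_Z$ consist of $uv$, $A_u$ and $A_v$ for each edge $uv$ selected by the forest, together with $A_v$ for every $v\in L_{a+t}$. Then
\[
  |E_Z|\le M(2t+3)+M(t+1)\le 7Mt .
\]
Let $D$ be the vertex set of a component of $G_Z$. Let $D^\circ$ consist of the vertices of $D$ that lie in $\partial Z$ or are incident to $E_Z$. The set $D\cap L_{a-1}$ is nonempty and connected in the auxiliary graph, and $E_Z$ joins every vertex of $D^\circ$ to it. Hence $E_Z$ connects all of $D^\circ$.

Let $Q$ be a maximal forest in the union of the sets $E_Z$. By~\eqref{eq:threshold}, we have $|Q|\le 7M\theta(M)\le7\eta n$. Let $K$ be the set of images of thin vertices in $H=G/Q$. The pockets are the nonempty sets $B=D\setminus D^\circ$, and $h_B$ is the image of $D^\circ$. No edge of $Q$ touches a pocket, since $E_{Z'}$ does not touch $Z$ when $Z'\ne Z$. Every thick vertex outside the pockets is identified with a thin vertex. Thus $K$ and the pockets partition $V(H)$.

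All neighbors of a vertex $v\in D\cap Z$ lie in $D$, which gives (a). For such $v$, the path $A_v$ stays in $D$, ends in $D^\circ$, and has at most $t\le\theta(M)\le\eta n$ edges. This gives (b).

For (c), let $T_0,\dots,T_p$ be the thin layers in order, and put $T_{p+1}=\emptyset$. Let $G^+$ be the graph on the thin vertices in which each set $T_j\cup T_{j+1}$ is a clique. These sets form a path decomposition of $G^+$, and each $\partial Z$ is contained in one of them. Hence the thin vertices in any component of $(V,Q)$ induce a connected subgraph of $G^+$.

An edge of $G$ with a thick end either meets a pocket or has both ends in one set $D^\circ$. So every edge of $H[K]$ comes from an edge between thin vertices, which is an edge of $G^+$. Therefore $H[K]$ is a subgraph of a contraction of $G^+$, and the images of the sets $T_j\cup T_{j+1}$ form the required path decomposition.
\qed
\end{proof}

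From now on we fix $Q$, $H$, $K$ and the pockets, and we also write $r$ for the image of the root. Let $N=|V(H)|-1$. Since $N=n-1-|Q|$, we have $0<N\le n$.

\subsubsection{Step 2: the jobs.}

We use the two bounds that Seb\H{o} and Vygen establish in proving their ratio $7/5$.

\begin{theorem}[Seb\H{o} and Vygen~\cite{SV}]\label{thm:SV}
Given a $2$-vertex-connected graph $F$, one can compute in polynomial time a number $\pi\ge0$ and two tours of $F$ whose lengths are at most, respectively,
\[
  \tfrac32\,\tsp(F)-\pi
  \qquad\text{and}\qquad
  \tfrac43\,(|V(F)|-1)+\tfrac23\,\pi .
\]
\end{theorem}

These are the two constructions in the proof of the $7/5$ theorem in Section~5 of~\cite{SV}. They are applied to each block of the subgraph formed by the nontrivial ears of a nice ear-decomposition, and $\pi$ is the number of pendant ears summed over these blocks. The first tour comes from a maximum earmuff. The second comes from the removable pairings of M\"omke and Svensson~\cite{MS}.

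\begin{corollary}\label{cor:tour}
Given a connected simple graph $F$, one can compute in polynomial time a tour of length at most $\frac45(|V(F)|-1)+\frac35\,\tsp(F)$.
\end{corollary}

\begin{proof}
Both $|V(F)|-1$ and $\tsp(F)$ are additive over the blocks of $F$, and tours of the blocks combine into a tour of $F$. For a block that is a single edge, the bound equals $2$. For any other block, take the shorter tour from Theorem~\ref{thm:SV}, and average the two bounds with weights $2/5$ and $3/5$.
\qed
\end{proof}

For each pocket $B$, compute a tour of $H_B$ by Corollary~\ref{cor:tour}. Its length is at most $2|B|$. Starting at $h_B$, cut the tour into consecutive pieces of length $s$, where the last piece may be shorter. Join both ends of each piece to $h_B$ by shortest paths in $H_B$. The resulting closed walks are the \emph{jobs} of $B$, and their hub is $h_B$. Each vertex of $B$ is \emph{served} by the job containing the step of the tour that first reaches it. A job thus serves at most $s$ vertices.

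There are at most $2n/s\le 2/\epsilon$ cuts over all pockets, and each cut adds at most $2\eta n$ steps. Cutting therefore adds at most $4\epsilon^2n$ steps, and the total length of all jobs is at most $3n$.

We also create, for each $v\in K\setminus\{r\}$, a job of length $0$ with hub $v$ that serves $v$. Every vertex of $H$ other than $r$ is now served by exactly one job.

\subsubsection{Step 3: the schedule.}

A \emph{schedule} consists of walks $P_1,\dots,P_m$ in $H[K]$, possibly of length $0$, and an assignment of the jobs to the indices $1,\dots,m$. The walk $P_1$ starts at $r$, and each later walk starts where the previous one ends. A job may be assigned to $i$ only if its hub lies on $P_i$.

Let $\lambda_i$ be $|P_i|$ plus the total length of the jobs assigned to $i$, and let $\nu_i$ be the number of vertices served by these jobs. The \emph{cost} of the schedule is
\[
  \sum_{i=1}^m\lambda_i\sum_{j\ge i}\nu_j\;=\;\sum_{j=1}^m\nu_j\sum_{i\le j}\lambda_i .
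\]
The next lemma follows from a standard dynamic program, given in Appendix~\ref{app:dp}.

\begin{lemma}\label{lem:dp}
For fixed $\epsilon$, a schedule of minimum cost can be computed in polynomial time.
\end{lemma}

\subsubsection{Step 4: undoing the contraction.}

\begin{lemma}\label{lem:lift}
Given a schedule of cost $C$, one can compute in polynomial time a solution in $G$ of latency at most $C+4mn|Q|\le C+84\epsilon n^2$.
\end{lemma}

\begin{proof}
Each vertex of $H$ corresponds to a tree of the forest $(V,Q)$, which we call its \emph{class}. Let $u_0$ be the root of $G$, and let $u_i$ be any vertex in the class at which $P_i$ ends. Insert the jobs assigned to $i$ into $P_i$ at their hubs. This gives a walk of length $\lambda_i$ in $H$. Let $U_i\subseteq V$ be the union of the classes it visits.

Take one corresponding edge of $G$ for every step of this walk, and add two copies of every edge of $Q$ inside $U_i$. The resulting multigraph on $U_i$ is connected. Call a vertex \emph{wrong} if its degree does not have the parity required for an Euler trail from $u_{i-1}$ to $u_i$. Each class contains an even number of wrong vertices, because we started from a walk between the classes of $u_{i-1}$ and $u_i$. So the tree of each class contains an edge set whose odd-degree vertices are exactly its wrong vertices. Deleting one copy of these edges corrects all parities and preserves connectivity.

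We obtain a walk from $u_{i-1}$ to $u_i$ that visits all of $U_i$ and has length at most $\lambda_i+2|Q|$. If its length exceeds $2n$, replace it by a walk of length at most $2n$ with the same ends that traverses a spanning tree of $G[U_i]$. The concatenation of these $m$ walks visits all of $V$.

Choose one representative in each class, taking $u_0$ in the class of the root. If a class is served by a job assigned to $j$, its representative is reached within $\sum_{i\le j}\lambda_i+2m|Q|$ steps. The representatives therefore contribute at most $C+2mn|Q|$ to the latency. Each of the other $|Q|$ vertices is reached within $2mn$ steps. Finally, $4mn|Q|\le28m\eta n^2=84\epsilon n^2$.
\qed
\end{proof}

\subsection{The analysis of the algorithm}\label{sec:analysis}

It remains to show that some schedule has cost at most $\alpha\cdot\OPT+O(\epsilon)n^2$. We construct one at random from a nearly optimal walk. This randomness is used only in the analysis.

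\subsubsection{A reference walk.}

The image in $H$ of an optimal solution has latency at most $\OPT\le n^2$. So at most $\epsilon n$ vertices of $H$ are unvisited after its first $n/\epsilon$ steps. If the walk is longer than this, replace the remainder by a traversal of a spanning tree of $H$. This delays each of those vertices by at most $2n$. We obtain a walk $R$ from $r$ that visits all of $H$, has latency at most $\OPT+2\epsilon n^2$, and has length at most $(1/\epsilon+2)n\le ms$.

Cut $R$ into consecutive, possibly empty, walks $R_1,\dots,R_m$ of lengths $\ell_i\le s$. Let $n_i\le\ell_i$ be the number of vertices other than $r$ that are first reached by a step of $R_i$. Define
\[
  w_i=\frac1N\sum_{j\ge i}n_j\in[0,1],
\]
the fraction of vertices still waiting when $R_i$ starts. A vertex first reached in $R_j$ has latency at least $\sum_{i\le j}\ell_i-s$. Summing over the vertices gives
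\begin{equation}\label{eq:lower}
  N\sum_{i}\ell_iw_i\;=\;\sum_j n_j\sum_{i\le j}\ell_i\;\le\;\OPT+4\epsilon n^2 .
\end{equation}

We split these quantities between the core and the pockets. Let $c_i$ and $\ell_{B,i}$ be the numbers of steps of $R_i$ in $H[K]$ and in $H_B$, respectively. Let $k_i$ and $n_{B,i}$ be the numbers of vertices of $K\setminus\{r\}$ and of $B$, respectively, that are first reached in $R_i$. Then
\[
  \ell_i=c_i+\sum_B\ell_{B,i},\qquad n_i=k_i+\sum_Bn_{B,i},\qquad \sum_i n_{B,i}=|B| .
\]
Clearly $\ell_{B,i}\ge n_{B,i}$. A pocket can be entered only after its hub has been visited, so every vertex of $K\setminus\{r\}$ is first reached by an edge of $H[K]$. Hence $c_i\ge k_i$. Finally, define the \emph{truncated waste} and the \emph{mean weight} by
\[
  e_{B,i}=\min\{\ell_{B,i}-n_{B,i},\;n_{B,i}\},\qquad
  \mu_B=\frac1{|B|}\sum_i n_{B,i}\,w_i\in[0,1] .
\]

\begin{lemma}\label{lem:jobs}
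Let $\tau_B$ be the total length of the jobs of pocket $B$. There are numbers $d_B\ge0$ with $\sum_Bd_B=O(\epsilon)n$ such that
\[
  \tau_B\;\le\;\tfrac75\,|B|+\tfrac35\sum_ie_{B,i}+d_B .
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:decomp}(a), the steps of $R_i$ in $H_B$, if there are any, form a walk. This walk starts at $h_B$ unless $R_i$ starts in $B$, and it ends at $h_B$ unless $R_i$ ends in $B$. By Theorem~\ref{thm:decomp}(b), we can turn it into a closed walk through $h_B$ by adding at most $\eta n$ steps for each end of $R_i$ that lies in $B$. Let $a_B$ be the number of such ends over all $i$. Then $\sum_Ba_B\le2m$.

Starting from the trivial walk at $h_B$, concatenate these closed walks for all $i$ with $\ell_{B,i}\le2n_{B,i}$. The number of vertices of $B$ still missing is at most the sum of $n_{B,i}$ over the other indices. Since $H_B$ is connected, we can add the missing vertices one at a time, each by a detour of two steps. Therefore
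\[
  \tsp(H_B)\le\sum_i\min\{\ell_{B,i},2n_{B,i}\}+a_B\eta n
  =|B|+\sum_ie_{B,i}+a_B\eta n .
\]
By Corollary~\ref{cor:tour}, the tour computed for $H_B$ has length at most $\frac75|B|+\frac35\sum_ie_{B,i}+a_B\eta n$. Let $d_B$ be $a_B\eta n$ plus the number of steps added when this tour is cut into jobs. Then $\sum_Bd_B\le2m\eta n+4\epsilon^2n=O(\epsilon)n$.
\qed
\end{proof}

\subsubsection{A random schedule.}

\begin{lemma}\label{lem:random}
There is a schedule of cost at most $N\cdot S+O(\epsilon)n^2$, where
\[
  S=\sum_ic_iw_i+\sum_{B,i}\Bigl(\tfrac75\,n_{B,i}\,w_i+\tfrac35\,e_{B,i}\,\mu_B\Bigr).
\]
\end{lemma}

\begin{proof}
Obtain $P_i$ from $R_i$ by replacing every pocket vertex by its hub and omitting the steps that become stationary. The walks $P_i$ lie in $H[K]$, follow one another from $r$, and have lengths $c_i$.

Assign the job of a core vertex to the index in which $R$ first reaches that vertex. Assign each job of each pocket $B$ independently, choosing index $i$ with probability $n_{B,i}/|B|$. If $n_{B,i}>0$, then $R_i$ visits $B$, so $h_B$ lies on $P_i$. Every outcome is therefore a schedule.

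Let $X_i=\sum_{j\ge i}\nu_j$. We have $\E[\nu_j]=k_j+\sum_Bn_{B,j}=n_j$, and so $\E[X_i]=Nw_i$. Consider a job $J$ and an index $i$ that it chooses with positive probability. The job serves at most $s$ vertices and is independent of the other jobs, so
\[
  \E[X_i\mid J\text{ is assigned to }i]\le Nw_i+s .
\]
The cost of the schedule is $\sum_i\lambda_iX_i$. Its expectation is thus at most
\[
  \sum_ic_iNw_i+\sum_B\tau_B\sum_i\frac{n_{B,i}}{|B|}(Nw_i+s)
  \;\le\; N\Bigl(\sum_ic_iw_i+\sum_B\tau_B\,\mu_B\Bigr)+3ns .
\]
Now apply Lemma~\ref{lem:jobs}, using $|B|\mu_B=\sum_in_{B,i}w_i$, $\mu_B\le1$ and $s\le2\epsilon n$. Some outcome has cost at most the expectation.
\qed
\end{proof}

\subsubsection{Comparing the two costs.}

In $S$, the waste $e_{B,i}$ is charged at the mean weight $\mu_B$. In~\eqref{eq:lower}, it is charged at the weight $w_i$, which can be much smaller. We control the difference by a function of $w_i$ alone. For $w\in[0,1]$, let
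\[
  q(w)=w^2-5.53\,w+1,\qquad
  \varphi(w)=\tfrac14\bigl((w-\tfrac25)^+\bigr)^2+\tfrac14\,q(w)^+ .
\]

\begin{lemma}\label{lem:ineq}
For all $\mu,w\in[0,1]$,
\begin{equation}\label{eq:pointwise}
  \bigl(\tfrac35\mu-\alpha w\bigr)^++\bigl(\mu-\tfrac25\bigr)^+(w-\mu)\;\le\;\varphi(w).
\end{equation}
Moreover, $\int_0^1\varphi(w)\,dw\le\frac12\bigl(\alpha-\frac75\bigr)$.
\end{lemma}

\begin{proof}
Put $z=(\mu-\frac25)^+$. The second term on the left of~\eqref{eq:pointwise} equals $z(w-\frac25)-z^2$, which is at most $\frac14((w-\frac25)^+)^2$. This proves~\eqref{eq:pointwise} when the first term is zero. Otherwise, since $\mu\le\frac25+z$, the left side is at most
\[
  \tfrac6{25}-\alpha w+z\bigl(w+\tfrac15\bigr)-z^2
  \;\le\;\tfrac6{25}-\alpha w+\tfrac14\bigl(w+\tfrac15\bigr)^2
  \;=\;\tfrac14\,q(w),
\]
where we used $4\alpha-\frac25=5.53$.

For the integral, note that $q$ is decreasing on $[0,1]$, with $q(0)=1$ and $q(0.188)<0$. Its root $\xi$ in $[0,1]$ therefore satisfies $\xi<0.188$. Using $5.53\,\xi=\xi^2+1$, we get
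\[
  \int_0^1q(w)^+\,dw=\frac{\xi}{2}-\frac{\xi^3}{6}
  \le\frac{0.188}{2}-\frac{0.188^3}{6}<0.0929 .
\]
Also $\int_0^1((w-\frac25)^+)^2\,dw=0.072$. Hence
\[
  \int_0^1\varphi(w)\,dw<\frac{0.1649}{4}<0.04125=\tfrac12\bigl(\alpha-\tfrac75\bigr),
\]
as required.
\qed
\end{proof}

\begin{lemma}\label{lem:compare}
We have $S\le\alpha\sum_i\ell_iw_i+2s$.
\end{lemma}

\begin{proof}
Since $\ell_i\ge c_i+\sum_B(n_{B,i}+e_{B,i})$, we have
\begin{align*}
  S-\alpha\sum_i\ell_iw_i
  &\le-(\alpha-1)\sum_ic_iw_i-\bigl(\alpha-\tfrac75\bigr)\sum_{B,i}n_{B,i}w_i\\
  &\qquad+\sum_{B,i}e_{B,i}\bigl(\tfrac35\mu_B-\alpha w_i\bigr)\\
  &\le-\bigl(\alpha-\tfrac75\bigr)\sum_in_iw_i
     +\sum_{B,i}n_{B,i}\bigl(\tfrac35\mu_B-\alpha w_i\bigr)^+ .
\end{align*}
The second inequality uses $c_i\ge k_i$ and $0\le e_{B,i}\le n_{B,i}$.

Fix a pocket $B$. Apply~\eqref{eq:pointwise} with $\mu=\mu_B$ and $w=w_i$, multiply by $n_{B,i}$, and sum over $i$. The second term cancels, because $\sum_in_{B,i}(w_i-\mu_B)=0$. Thus
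\[
  \sum_in_{B,i}\bigl(\tfrac35\mu_B-\alpha w_i\bigr)^+\le\sum_in_{B,i}\,\varphi(w_i).
\]
Let $f(w)=\varphi(w)-(\alpha-\frac75)w$. Since $\varphi\ge0$ and $\sum_Bn_{B,i}\le n_i$, we obtain
\[
  S-\alpha\sum_i\ell_iw_i\le\sum_in_if(w_i).
\]

The right side is $N$ times a Riemann sum for $f$. Indeed, with $w_{m+1}=0$, the intervals $[w_{i+1},w_i]$ subdivide $[0,1]$ and have lengths $n_i/N\le s/N$. The function $f$ is $2$-Lipschitz on $[0,1]$, and $\int_0^1f(w)\,dw\le0$ by Lemma~\ref{lem:ineq}. Therefore
\[
  \sum_in_if(w_i)\le N\int_0^1f(w)\,dw+\sum_in_i\cdot\frac{2s}{N}\le2s,
\]
which proves the lemma.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:random} and~\ref{lem:compare} and inequality~\eqref{eq:lower}, a cheapest schedule has cost at most
\[
  \alpha N\sum_i\ell_iw_i+O(\epsilon)n^2\le\alpha\cdot\OPT+O(\epsilon)n^2 .
\]
By Lemma~\ref{lem:lift}, the returned walk also has latency at most $\alpha\cdot\OPT+O(\epsilon)n^2$. By~\eqref{eq:trivial} we have $n^2\le4\cdot\OPT$, so the approximation ratio is $1.4825+O(\epsilon)$. We choose the absolute constant $\epsilon$ small enough that this is at most $1.483$. For this $\epsilon$, the four steps run in deterministic polynomial time by Theorem~\ref{thm:decomp}, Corollary~\ref{cor:tour}, Lemma~\ref{lem:dp} and Lemma~\ref{lem:lift}, respectively.
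\qed
\end{proof}

\section{Conclusion}

We have shown that the graphic minimum latency problem can be approximated within $1.483$. We do not know whether the ratio $7/5$ known for graphic TSP can be matched.

Our estimates alone cannot reach it. Consider a single pocket in which the optimal walk wastes one step on each of its last $\delta n$ vertices and none earlier. The ratio between our upper and lower bounds is then $(\frac75+\frac35\delta)/(1+\delta^2)$, whose maximum is $(7+\sqrt{58})/10\approx1.462$. To go further, one could look for a stronger form of Corollary~\ref{cor:tour}, or for a way to separate the cheap vertices of a pocket from the expensive ones. It would also be interesting to obtain a ratio below $3/2$ with a practical running time, or relative to a linear programming relaxation.

\appendix
\section{Deferred proofs}\label{app:dp}

\begin{proof}[of Lemma~\ref{lem:dp}]
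Let $t_0=r$, and enumerate the at most $n^m$ choices for the last vertices $t_1,\dots,t_m$ of $P_1,\dots,P_m$. By Euler's theorem, we can describe $P_i$ by its vertex set $W_i\subseteq K$ and a multiset $F_i$ of edges of $H[W_i]$. The conditions are that $t_{i-1},t_i\in W_i$, that $(W_i,F_i)$ is connected, and that its set of odd-degree vertices is $\{t_{i-1}\}\triangle\{t_i\}$.

Deleting two copies of an edge that is used at least three times preserves these conditions and does not increase the cost. So we may restrict all multiplicities to $\{0,1,2\}$. Then $\lambda_i\le n^2+3n$ and $\nu_i\le n$.

Add $t_0,\dots,t_m$ to every bag of the path decomposition from Theorem~\ref{thm:decomp}(c). The bags still have constant size. Scan the decomposition from left to right, starting from an empty bag and introducing or forgetting one vertex at a time, until only $t_0,\dots,t_m$ remain. Process each edge once, while both its ends are in the bag. Process each job once, while its hub is in the bag.

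For each $i$, a state records the following:
\begin{itemize}
\item the vertices of the current bag that belong to $W_i$;
\item their partition into components under the edges of $F_i$ chosen so far;
\item the parities of their current degrees in $F_i$;
\item the current values of $\lambda_i$ and $\nu_i$.
\end{itemize}
The transitions are as follows.
\begin{itemize}
\item When a vertex is introduced, choose the sets $W_i$ that contain it. In each of them it forms a new part and has even degree.
\item When an edge is processed, choose its multiplicity in each $F_i$, which must be $0$ unless both ends lie in $W_i$. Update the partitions, the parities and the values $\lambda_i$.
\item When a job is processed, choose an index $i$ such that $W_i$ contains its hub. Update $\lambda_i$ and $\nu_i$.
\item When a vertex $v$ is forgotten, require for every $i$ with $v\in W_i$ that $v$ has even degree and that its part contains another vertex of the bag.
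\end{itemize}
A final state is accepted if, for every $i$, the remaining vertices of $W_i$ include $t_{i-1}$ and $t_i$, form a single part, and have the prescribed parities.

When a vertex is forgotten, all its edges have been processed. The last rule therefore rejects exactly the choices that leave this vertex with odd degree, or leave a component that can no longer be joined to $t_i$. Hence the accepted sequences of choices describe exactly the schedules with the given ends and with multiplicities at most two.

For fixed $\epsilon$ there are $n^{O(m)}$ states, and each has a constant number of transitions. We can thus compute all reachable states in polynomial time. The cost of a schedule is determined by the values $\lambda_i,\nu_i$ in its final state. We select an accepted state of minimum cost and recover the schedule by backtracking.
\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
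Arora, S., Karakostas, G.: Approximation schemes for minimum latency problems. SIAM J. Comput. 32(5), 1317--1337 (2003)

\bibitem{Baker}
Baker, B.S.: Approximation algorithms for NP-complete problems on planar graphs. J. ACM 41(1), 153--180 (1994)

\bibitem{Blum}
Blum, A., Chalasani, P., Coppersmith, D., Pulleyblank, B., Raghavan, P., Sudan, M.: The minimum latency problem. In: STOC, pp. 163--171 (1994)

\bibitem{CGRT}
Chaudhuri, K., Godfrey, B., Rao, S., Talwar, K.: Paths, trees, and minimum latency tours. In: FOCS, pp. 36--45 (2003)

\bibitem{DLPV}
Dahlmeier, N., Luqu\'e, R., Pabst, P., Vargas Koch, L.: Approximation algorithms for graphic multi-depot TSP and graphic multi-path TSP. arXiv:2610.16893 (2026)

\bibitem{DHM}
Demaine, E.D., Hajiaghayi, M., Mohar, B.: Approximation algorithms via contraction decomposition. Combinatorica 30(5), 533--552 (2010)

\bibitem{GK}
Goemans, M.X., Kleinberg, J.: An improved approximation ratio for the minimum latency problem. Math. Program. 82, 111--124 (1998)

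\bibitem{GST}
Gupta, S., Sohrabi, M., Tun\c{c}el, L.: Approximating graphic TSP by $b$-matchings. arXiv:2611.13585 (2026)

\bibitem{Klein}
Klein, P.N.: A linear-time approximation scheme for TSP in undirected planar graphs with edge-weights. SIAM J. Comput. 37(6), 1926--1952 (2008)

\bibitem{KPY}
Koutsoupias, E., Papadimitriou, C., Yannakakis, M.: Searching a fixed graph. In: ICALP, pp. 280--289 (1996)

\bibitem{MS}
M\"omke, T., Svensson, O.: Removing and adding edges for the traveling salesman problem. J. ACM 63(1), 2:1--2:28 (2016)

\bibitem{Mucha}
Mucha, M.: $13/9$-approximation for graphic TSP. Theory Comput. Syst. 55(4), 640--657 (2014)

\bibitem{OSS}
Oveis Gharan, S., Saberi, A., Singh, M.: A randomized rounding approach to the traveling salesman problem. In: FOCS, pp. 550--559 (2011)

\bibitem{SV}
Seb\H{o}, A., Vygen, J.: Shorter tours by nicer ears: $7/5$-approximation for the graph-TSP, $3/2$ for the path version, and $4/3$ for two-edge-connected subgraphs. Combinatorica 34(5), 597--629 (2014). arXiv:1201.1870

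\bibitem{Sitters02}
Sitters, R.: The minimum latency problem is NP-hard for weighted trees. In: IPCO, pp. 230--239 (2002)

\bibitem{Sitters}
Sitters, R.: Polynomial time approximation schemes for the traveling repairman and other minimum latency problems. In: SODA, pp. 604--616 (2014). arXiv:1307.4289

\bibitem{TVZ}
Traub, V., Vygen, J., Zenklusen, R.: Reducing path TSP to TSP. In: STOC, pp. 14--27 (2020)

\end{thebibliography}

\end{document}
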